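\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\W{\mathbb W}
\def\C{\mathscr C}\def\Pm{\mathscr P}\def\X{\mathscr X}\def\Law{\mathscr L}
\def\dd{{\rm d}}\def\e{{\rm e}}\def\ii{{\rm i}}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\8{\infty}\def\HS{{\rm HS}}
\allowdisplaybreaks

\title{\bf The sharp dissipativity threshold for invariant probability
measures of functional McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much linear dissipation guarantees that a functional
McKean--Vlasov SDE has an invariant probability measure with a finite $p$-th
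moment. Above a threshold defined by a stochastic control problem, such a
measure exists for all coefficients which are continuous and bounded on bounded
sets. At or below it, an arbitrarily small relaxation of the constants allows
globally Lipschitz counterexamples. We estimate the threshold up to a universal
factor and find its exact asymptotics for long and for short delays. This
removes the one-sided Lipschitz hypothesis from a theorem of Bao, Scheutzow and
Yuan \cite{BSY}, and replaces their condition on the constants by the weakest
open, dimension-free one.
\end{abstract}

\section{Introduction and main results}

An invariant probability measure (IPM) of an SDE with memory is usually obtained
from time averages of the laws of its segments. The main task is to keep these
averages tight, and this requires a restoring drift strong enough to overcome
both the noise and the delayed feedback; see \cite{BGV,BS,ESV}. For
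McKean--Vlasov equations there is a further feedback through the law of the
solution. The evolution of laws is then nonlinear, and a limit of time averages
need not be invariant.

Several ways around this difficulty are known. Monotonicity makes the evolution
contractive, as in \cite{AD,Wang}. Without it, one can freeze the law in the
coefficients and look for a fixed point. For equations without delay this was
done by Zhang \cite{Zhang}, by Bao and Wang \cite{BW} for jump noise, and by
Hua, Wang and Xie \cite{HWX}, who treat elliptic equations with singular drifts
and supercritical dependence on the law. Lyapunov criteria for well-posed
equations without delay are also given in \cite{SW}. For functional equations,
the closest result we know is that of Bao, Scheutzow and Yuan \cite{BSY}, which
is recalled below. These works give sufficient conditions. Our aim is to find,
in the setting of \cite{BSY}, a condition which cannot be improved. Uniqueness
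is not considered.

We use the following notation. Fix $r_0>0$ and $p\ge1$. Let
$\C=C([-r_0,0];\R^d)$ with the supremum norm $\|\cdot\|_\8$, and write
$X_t=X(t+\cdot)\in\C$ for the segments of a path $X$. The space $\Pm_p(\C)$ of
probability measures with finite $p$-th moment carries the Wasserstein distance
$\W_p$, so that $\W_p(\mu,\delta_{\bf0})^p=\mu(\|\cdot\|_\8^p)$. The law of $\xi$
is denoted by $\Law_\xi$. The equation under study is
\begin{equation}\label{E1}
\dd X(t)=b(X_t,\Law_{X_t})\,\dd t+\sigma(X_t,\Law_{X_t})\,\dd W(t),\qquad t\ge0,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion and $b,\sigma$ map
$\C\times\Pm_p(\C)$ to $\R^d$ and $\R^d\otimes\R^m$. We call $\pi\in\Pm_p(\C)$ an
IPM if \eqref{E1} has a weak solution with $\Law_{X_t}=\pi$ for all $t\ge0$. The
hypotheses of \cite{BSY} are the following, with the inequalities required for
all $\xi,\eta,\mu,\nu$.
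\begin{enumerate}
\item[$({\bf H_1})$] The maps $b,\sigma$ are continuous and send bounded sets to
bounded sets.
\item[$({\bf H_2})$] For some $K>0$,
\[
2\<\xi(0)-\eta(0),b(\xi,\mu)-b(\eta,\nu)\>^++\|\sigma(\xi,\mu)-\sigma(\eta,\nu)\|_\HS^2
\le K\{\|\xi-\eta\|_\8^2+\W_p(\mu,\nu)^2\}.
\]
\item[$({\bf H_3})$] For some $\lambda_0\ge0$ and
$\lambda=(\lambda_1,\dots,\lambda_5)\in(0,\8)\times[0,\8)^4$,
\begin{align*}
2\<\xi(0),b(\xi,\mu)\>&\le\lambda_0-\lambda_1|\xi(0)|^2+\lambda_2\|\xi\|_\8^2
+\lambda_3\W_p(\mu,\delta_{\bf0})^2,\\
\|\sigma(\xi,\mu)\|_\HS^2&\le\lambda_0+\lambda_4\|\xi\|_\8^2
+\lambda_5\W_p(\mu,\delta_{\bf0})^2.
\end{align*}
\end{enumerate}
The main theorem of \cite{BSY} states that, for $p\ge2$, these three hypotheses
yield an IPM whenever a certain set $\mathcal A$ is non-empty. This set is
defined by two strict inequalities whose terms depend continuously on $\lambda$.
We shall not assume $({\bf H_2})$. When it does hold, the equation with a frozen
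law is strongly well posed \cite{RS}, and our notion of IPM is that of
\cite{BSY}.

To define the threshold, call a continuous process $(X(t))_{t\ge-r_0}$, of any
finite dimension, \emph{$\lambda$-admissible} if $X_0$ is deterministic and
\begin{equation}\label{adm}
\begin{gathered}
\dd X(t)=\Big(-\frac{\lambda_1}2X(t)+u(t)\Big)\dd t+v(t)\,\dd W(t),\\
2\<X(t),u(t)\>\le\lambda_2\|X_t\|_\8^2+\lambda_3,\qquad
\|v(t)\|_\HS^2\le\lambda_4\|X_t\|_\8^2+\lambda_5 .
\end{gathered}
\end{equation}
Here $W$ is a Brownian motion of any finite dimension, and $u,v$ have locally
bounded paths and are progressively measurable for the augmented filtration of
$W$. Let $\X(\lambda)$ be the class of such processes with $X_0={\bf0}$, and set
\[
\rho(\lambda)=\sup_{X\in\X(\lambda)}\ \sup_{T>0}\ \frac1T\int_0^T\E\|X_t\|_\8^p\,\dd t .
\]
For $0<\vv<\lambda_1$ put
$\lambda^\vv=(\lambda_1-\vv,\lambda_2+\vv,\dots,\lambda_5+\vv)$, and define
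\[
\Lambda=\Lambda(\lambda_2,\dots,\lambda_5;p,r_0)
=\inf\{\lambda_1>0:\ \rho(\lambda^\vv)\le1\text{ for some }\vv\in(0,\lambda_1)\}.
\]
The class $\X(\lambda)$ grows when $\lambda_1$ decreases or the other constants
increase. Hence $\lambda_1>\Lambda$ if and only if $\rho(\lambda^\vv)\le1$ for
some $\vv$. Moreover, $\Lambda$ is non-decreasing in $\lambda_2,\dots,\lambda_5$
and, by Jensen's inequality, in $p$.

\begin{thm}\label{main}
Let $p\ge1$ and $r_0>0$.
\begin{enumerate}
\item[\rm(i)] If $({\bf H_1})$ and $({\bf H_3})$ hold and $\lambda_1>\Lambda$,
then \eqref{E1} has an IPM which belongs to $\Pm_q(\C)$ for some $q>p$.
\item[\rm(ii)] If $0<\lambda_1\le\Lambda$, then for every $\vv\in(0,\lambda_1)$
there are dimensions $d,m$ and globally Lipschitz coefficients $b,\sigma$,
satisfying $({\bf H_3})$ with $\lambda^\vv$ in place of $\lambda$, for which
\eqref{E1} has no IPM in $\Pm_p(\C)$.
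\end{enumerate}
\end{thm}

The second theorem makes the condition $\lambda_1>\Lambda$ explicit. Throughout,
\[
a=\lambda_2+\lambda_3,\qquad c=\lambda_4+\lambda_5 .
\]

\begin{thm}\label{size}
\begin{enumerate}
\item[\rm(i)] For every $\vartheta\in(0,1]$,
\begin{equation}\label{explicit}
a+c\le\Lambda\le\e^{\vartheta}\bigg(\sqrt{a+c}+
\sqrt{c\,\max\Big\{p,\ 2\log\frac{45(1+(a+c)r_0)}{\vartheta^2}\Big\}}\ \bigg)^2 .
\end{equation}
In particular, $\Lambda=a$ if $c=0$.
\item[\rm(ii)] $\lim_{r_0\to\8}\Lambda/\log r_0=2c$.
\item[\rm(iii)] There is a universal constant $C$ such that
\[
C^{-1}\Lambda\le a+c\big(p+\log(1+cr_0)\big)\le C\Lambda .
\]
\item[\rm(iv)] If $p\le2$, then $\lim_{r_0\to0}\Lambda=a+c$. If $p\ge2$ and
$\lambda_4,\lambda_5>0$, then $\lim_{r_0\to0}\Lambda=\Lambda_0$, where $\Lambda_0$
is the unique $\lambda_1>\lambda_2+(p-1)\lambda_4$ with $F(\lambda)=1$, and
\begin{equation}\label{F}
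F(\lambda)=\Big(\frac{\lambda_5}{\lambda_4}\Big)^{p/2}\,
\frac{\Gamma(\alpha+\frac p2)\Gamma(\beta-\frac p2)}{\Gamma(\alpha)\Gamma(\beta)},
\quad \alpha=\frac{\lambda_3+\lambda_5}{2\lambda_5},\quad
\beta=\frac{\lambda_1-\lambda_2+\lambda_4}{2\lambda_4}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
By Theorem \ref{main}, $\mathcal O=\{\lambda:\lambda_1>\Lambda\}$ is the largest
relatively open set of constants for which existence holds in all dimensions,
with or without $({\bf H_2})$. If $\lambda\in(0,\8)^5$ lies outside
$\overline{\mathcal O}$, then $\lambda=\tilde\lambda^\vv$ for some
$\tilde\lambda\notin\mathcal O$, so there is a counterexample with exactly the
constants $\lambda$. By monotonicity, each line of direction $(-1,1,1,1,1)$ meets
$\partial\mathcal O\cap(0,\8)^5$ at most once. Thus only a Lebesgue null set of
constants is left undecided. We do not claim optimality in a fixed dimension.
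\end{rem}

\begin{rem}
Theorem \ref{main}(i) contains the theorem of \cite{BSY}. Indeed, suppose that
$\mathcal A\ne\emptyset$ for $\lambda$, with the exponent $p$ or a larger one.
Then the same is true for $\lambda^\vv$ with $\vv$ small. By \cite{BSY} the
counterexample of part (ii) cannot exist, and so $\lambda_1>\Lambda$.

The inclusion is strict even under $({\bf H_2})$. In the notation of \cite{BSY},
where $\chi\approx1.307$, the inequalities defining $\mathcal A$ imply
$\lambda_1>4\chi^2p(\lambda_4\gamma_1+\lambda_5\gamma_2)$ and
$\kappa_1+\kappa_2<1/(2\e r_0)$. Since $(x/y)^{x/2}\ge\e^{-y/(2\e)}$, the latter
gives $p\gamma_1>2\e\log(2\e\lambda_4r_0)$ if $\lambda_4>0$, and similarly for
$\gamma_2,\lambda_5$. Whatever exponent is used, $\mathcal A\neq\emptyset$
therefore requires $\lambda_1>37c\log r_0$ for large $r_0$, whereas the correct
factor is $2$. For $p=2$ it requires $\lambda_1>2a+8c$, whereas
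$\Lambda\to a+c$ as $r_0\to0$.
\end{rem}

\begin{rem}
An equation without delay is a functional equation for every $r_0$. Under
$({\bf H_1})$ and $({\bf H_3})$, with $p\ge2$ and $\lambda_4,\lambda_5>0$, it
therefore has an IPM as soon as $\lambda_1>\Lambda_0$. Neither ellipticity nor
well-posedness is needed. For $p=4$, say, $\Lambda_0$ is the larger root of
\[
(\lambda_1-\lambda_2-\lambda_4)(\lambda_1-\lambda_2-3\lambda_4)
=(\lambda_3+\lambda_5)(\lambda_3+3\lambda_5).
\]
This is strictly less than the value $a+3c$ given by the Lyapunov function
$|x|^4$. For $c=0$, the threshold $a$ in Theorem \ref{size}(i) is the one
familiar from Halanay's inequality \cite{Hal}.
\end{rem}

Section \ref{sec2} collects moment estimates, the construction of stationary
solutions for a frozen law, and an approximation lemma. Theorems \ref{main} and
\ref{size} are proved in Sections \ref{sec3} and \ref{sec4}.

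\section{Preliminary Lemmas}\label{sec2}

To \emph{switch off} a process of the form \eqref{adm} at a stopping time means
to set $u=0$ and $v=0$ from that time on. If the constraints hold before that
time, the resulting process is admissible.

\begin{lem}\label{finite}
For $n\ge1$ and $T>0$ there is $C=C(\lambda,n,T)$ such that every
$\lambda$-admissible $X$ satisfies
$\E\sup_{t\le T}\|X_t\|_\8^n\le C(1\vee\|X_0\|_\8)^n$.
\end{lem}

\begin{proof}
We may assume $n\ge4$. By It\^o's formula,
\begin{equation}\label{ito}
\dd|X(t)|^2\le\big(-\lambda_1|X(t)|^2+(\lambda_2+\lambda_4)\|X_t\|_\8^2
+\lambda_3+\lambda_5\big)\dd t+2\<X(t),v(t)\dd W(t)\>.
\end{equation}
The quadratic variation of the last term has density at most
$4|X(t)|^2(\lambda_4\|X_t\|_\8^2+\lambda_5)$. Stop $X$ when it leaves a large
ball, take suprema and $n/2$-th moments, and apply the Burkholder--Davis--Gundy
(BDG) and Gronwall inequalities. Fatou's lemma removes the stopping.
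\end{proof}

The quantity $\rho$ controls only time averages of $p$-th moments. Compactness in
$\Pm_p(\C)$ will come from the following improvement.

\begin{lem}\label{higher}
If $\rho(\lambda^\vv)\le1$, then there are $q>p$ and $M<\8$ such that
$\E\|X_t\|_\8^q\le M$ for all $X\in\X(\lambda)$ and $t\ge0$.
\end{lem}

\begin{proof}
Let $X$ be $\lambda$-admissible with an arbitrary initial segment. For $T\ge r_0$
and $\gamma,\eta>0$ put
\[
A=\|X_0\|_\8\vee\e^{\gamma(T+r_0)},\qquad \phi(t)=\eta\e^{\gamma t}/A .
\]
Define $\hat X$ by $\hat X_0={\bf0}$, by $\hat X(t)=t\phi(0)X(0)$ for
$t\in[0,1]$, and by $\hat X(1+t)=\phi(t)X(t)$ for $t\in[0,T+r_0]$. Switch it off
afterwards. It is driven by a Brownian motion whose increments after time $1$ are
those of $W$.

On $[0,1]$, both $\hat X$ and its derivative are bounded by $\eta$. For
$t\in[0,T+r_0]$ we have
\[
\phi(t)\le\eta,\qquad
\phi(t)\|X_t\|_\8\le\e^{\gamma r_0}\big(\|\hat X_{1+t}\|_\8\vee\eta\big),
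\]
and $\phi X$ has drift $(\gamma-\lambda_1/2)\phi X+\phi u$ and diffusion
coefficient $\phi v$. Consequently $\hat X\in\X(\lambda^\vv)$ once $\gamma,\eta$
are small enough in terms of $\lambda,\vv,r_0$ alone. Fix such $\gamma,\eta$.

If $|\hat X|$ attains its maximum over $[1+T-r_0,1+T]$ at $t^*$, then
$\|\hat X_t\|_\8\ge|\hat X(t^*)|$ for $t\in[t^*,t^*+r_0]$. Hence
\[
r_0\,\phi(T-r_0)^p\,\E\|X_T\|_\8^p\le r_0\,\E\|\hat X_{1+T}\|_\8^p
\le\int_0^{1+T+r_0}\E\|\hat X_t\|_\8^p\,\dd t\le1+T+r_0 .
\]
We can therefore fix $T$, independently of $X$, such that
$\E(\|X_T\|_\8/A)^p\le1/4$. Lemma \ref{finite} bounds $\E(\|X_T\|_\8/A)^{2p}$
independently of $X$. By H\"older's inequality there is $q>p$ such that every
$\lambda$-admissible $X$ satisfies
\begin{equation}\label{contr}
\E\|X_T\|_\8^q\le\tfrac12A^q\le\tfrac12\|X_0\|_\8^q+\tfrac12\e^{q\gamma(T+r_0)} .
\end{equation}

Now take $X\in\X(\lambda)$, realised on Wiener space. For almost every fixed path
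of $W$ on $[0,nT]$, the process $X(nT+\cdot)$ is $\lambda$-admissible with
respect to $W(nT+\cdot)-W(nT)$. Thus \eqref{contr} can be iterated, and it bounds
$\E\|X_{nT}\|_\8^q$ uniformly in $n$ and $X$. Lemma \ref{finite}, applied
conditionally in the same way, covers the intermediate times.
\end{proof}

In the next two lemmas we work under the assumptions of Theorem \ref{main}(i).
Fix $\vv$ with $\rho(\lambda^{3\vv})\le1$. Passing from $X$ to $X/s$ in
\eqref{E1} preserves $({\bf H_1})$ and $\lambda$, and replaces $\lambda_0$ by
$\lambda_0/s^2$. So we may assume $\lambda_0\le\vv$. Let $q,M$ be given by Lemma
\ref{higher} for the class $\X(\lambda^{2\vv})$, and let
\[
\mathcal B=\{\nu\in\Pm_p(\C):\ \nu(\|\cdot\|_\8^p)\le1\}.
\]

\begin{lem}\label{euler}
For $\nu\in\mathcal B$ and $\delta\in(0,\vv]$ there is
$X\in\X(\lambda^{2\vv})$, with $\dd X=\bar b\,\dd t+\bar\sigma\,\dd W$, such that
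for all $t\ge0$
\begin{equation}\label{err}
(1+2|X(t)|)\,|\bar b(t)-b(X_t,\nu)|
+\sqrt d\,\|\bar\sigma\bar\sigma^*(t)-\sigma\sigma^*(X_t,\nu)\|_\HS\le\delta .
\end{equation}
\end{lem}

\begin{proof}
Start from $X_0={\bf0}$ and $t_0=0$. From time $t_k$ on, use the coefficients
$(\bar b,\bar\sigma)=(b,\sigma)(X_{t_k},\nu)$ until the first time $t_{k+1}$ at
which the left side of \eqref{err} equals $\delta$. This defines $X$ up to
$t_\8=\lim t_k$. By $({\bf H_3})$ and \eqref{err}, the constraints of
$\X(\lambda^{2\vv})$ hold before $t_\8$.

Let $\tau_R=\inf\{t<t_\8:|X(t)|\ge R\}$, with $\inf\emptyset=\8$. On the event
$\{t_\8<\8,\ \tau_R=\8\}$ the coefficients are bounded, so $X$ almost surely
extends continuously to $t_\8$. Then $t\mapsto(b,\sigma)(X_t,\nu)$ is uniformly
continuous on $[0,t_\8]$, which contradicts the definition of $t_{k+1}$ for large
$k$. This event is therefore null. It follows that $X$, switched off at $\tau_R$,
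is defined for all times and belongs to $\X(\lambda^{2\vv})$. By Lemma
\ref{finite}, $\PP(t_\8\le T)\le\PP(\tau_R\le T)\le C/R^2$ for every $R$. Hence
$t_\8=\8$.
\end{proof}

Let $x$ be the coordinate process on $\Omega_0=C([-r_0,\8);\R^d)$. For
$f\in C_c^\8(\R^d)$ put
\[
M^{f,\nu}(t)=f(x(t))-f(x(0))-\int_0^t\Big(\<b(x_r,\nu),\nabla f(x(r))\>
+\tfrac12{\rm tr}\big(\sigma\sigma^*(x_r,\nu)\nabla^2f(x(r))\big)\Big)\dd r .
\]
A probability measure on $\Omega_0$ makes all $M^{f,\nu}$ local martingales if and
only if it is the law of a weak solution of
\begin{equation}\label{frozen}
\dd X(t)=b(X_t,\nu)\,\dd t+\sigma(X_t,\nu)\,\dd W(t);
\end{equation}
see \cite[Section 5.4]{KS}. Let $\mathcal S(\nu)$ be the set of such laws $Q$
which are shift invariant and satisfy $Q(\|x_0\|_\8^p)\le1$ and
$Q(\|x_0\|_\8^q)\le M$.

\begin{lem}\label{stat}
For $\nu\in\mathcal B$ the set $\mathcal S(\nu)$ is non-empty and convex, and
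$\bigcup_{\nu\in\mathcal B}\mathcal S(\nu)$ is tight. If $\nu_n\to\nu$ in
$(\mathcal B,\W_p)$ and $Q_n\in\mathcal S(\nu_n)$ converges weakly to $Q$, then
$Q\in\mathcal S(\nu)$.
\end{lem}

\begin{proof}
Let $T_R=\inf\{t\ge0:\|x_t\|_\8\ge R\}$. For $0\le s<t$ and a bounded continuous
function $G$ of $x|_{[-r_0,s]}$, put
\[
H(x,\nu)=G(x)\big(M^{f,\nu}(t\wedge T_R)-M^{f,\nu}(s\wedge T_R)\big).
\]
By $({\bf H_1})$, $H$ is bounded on $\Omega_0\times\mathcal B$. The local
martingale property is equivalent to $Q(H(\cdot,\nu))=0$ for all $f,s,t,G,R$, and
an unbounded set of values of $R$ suffices. This gives convexity.

The function $H$ is jointly continuous wherever $T_R$ is continuous. For any $Q$,
the map $T_R$ is $Q$-almost surely continuous for all but countably many $R$. For
these $R$,
\begin{equation}\label{conv}
Q_n\to Q\text{ weakly and }\W_p(\nu_n,\nu)\to0
\quad\Longrightarrow\quad Q_n(H(\cdot,\nu_n))\to Q(H(\cdot,\nu)).
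\end{equation}
Shift invariance and the moment bounds pass to weak limits, so the last assertion
follows.

A family of It\^o processes on a compact interval has tight laws if the initial
values and the suprema of the coefficients are bounded in probability. To see
this, truncate the coefficients and use the BDG inequality and Kolmogorov's
criterion. By $({\bf H_1})$, a uniform bound on $\E\|X_t\|_\8^q$ implies this
boundedness for solutions of \eqref{frozen}, uniformly over $\nu\in\mathcal B$ and
over time intervals of a given length. After a shift by $r_0$, this shows that
$\bigcup_\nu\mathcal S(\nu)$ is tight.

Finally, let $X^n$ be given by Lemma \ref{euler} with $\delta=\vv/n$, and set
$Q_n=\frac1n\int_0^n\Law_{X^n(r+\cdot)}\,\dd r$. We regard $X^n$ as having zero
coefficients at negative times. By Lemma \ref{higher} and \eqref{err}, the same
criterion shows that $(Q_n)$ is tight. We have
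$Q_n(\|x_0\|_\8^p)\le\rho(\lambda^{2\vv})\le1$ and $Q_n(\|x_0\|_\8^q)\le M$. A
shift by $h$ changes $Q_n$ by at most $2h/n$ in total variation. It\^o's formula
and \eqref{err} give $Q_n(H(\cdot,\nu))=O(1/n)$. By \eqref{conv}, every limit
point of $(Q_n)$ lies in $\mathcal S(\nu)$.
\end{proof}

The last lemma expresses a control, approximately, as a function of finitely many
linear filters of the noise. This device goes back to Wiener; see \cite{BC} for a
deterministic version. For a two-sided Brownian motion $W$ in $\R^m$, let
\[
\bar Z_j(t)=\int_{-\8}^t\e^{-(\lambda_1+j)(t-r)}\,\dd W(r),\qquad
\bar Z^n=(\bar Z_1,\dots,\bar Z_n).
\]

\begin{lem}\label{filter}
Let $(w(t))_{t\in[0,T]}$ be progressively measurable for the augmented filtration
of $(W(t))_{t\ge0}$, with values in a closed Euclidean ball $B_R$ centred at $0$.
For every $\eta>0$ there are $n$ and a compactly supported Lipschitz map
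$g:(0,T)\times\R^{mn}\to B_R$ such that
\[
\E\int_0^T|g(t,\bar Z^n(t))-w(t)|^2\,\dd t\le\eta .
\]
\end{lem}

\begin{proof}
By the Weierstrass theorem, the functions $\e^{-(\lambda_1+j)r}$, $j\ge1$, span a
dense subspace of $L^2(0,\8)$. Hence, up to null sets, $(\bar Z_j(t))_{j\ge1}$
generates the $\sigma$-field $\mathscr G_t$ of the increments of $W$ before $t$.

Let $y$ be a square integrable $(\mathscr G_t)$-progressive process on $[0,T]$
which is orthogonal to all processes $h(t)\varphi(\bar Z^n(t))$ with $h,\varphi$
smooth and compactly supported. Using countable dense families of $\varphi$, we
find that, for almost every $t$, $\E[y(t)\,|\,\bar Z^n(t)]=0$ for all $n$. Thus
$y=0$, and these processes span a dense subspace. Approximate each component of
$w$ from this subspace and compose with the projection onto $B_R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

For part (i) we follow \cite{BSY} in seeking a fixed point of the map which sends
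$\nu$ to IPMs of \eqref{frozen}. Martingale problems take the place of the Feller
semigroups used there. They are combined with the same fixed point theorem in
\cite{HLS} to construct local weak solutions. We use the
Kakutani--Fan--Glicksberg theorem in the form of \cite[Corollary 17.55]{AB}.

\begin{lem}\label{KFG}
Let $\mathcal K$ be a non-empty compact convex subset of a locally convex
Hausdorff space. A set-valued map from $\mathcal K$ to itself with closed graph
and non-empty convex values has a fixed point.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
For $\nu\in\mathcal B$, let $\mathcal T(\nu)$ be the set of laws of $x_0$ under
the measures in $\mathcal S(\nu)$. Let $\mathcal K$ be the closed convex hull of
$\bigcup_{\nu\in\mathcal B}\mathcal T(\nu)$ in the space of finite signed measures
on $\C$ with the weak topology. By Lemma \ref{stat} and Prokhorov's theorem,
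$\mathcal K$ is non-empty and compact. Its elements belong to $\mathcal B$ and
have $q$-th moment at most $M$. Since $q>p$, the weak topology on $\mathcal K$
coincides with that of $\W_p$.

By Lemma \ref{stat}, $\mathcal T$ has non-empty convex values. Suppose that
$\nu_n\to\nu$ and $\pi_n\to\pi$ in $\mathcal K$, with $\pi_n\in\mathcal T(\nu_n)$.
The corresponding $Q_n\in\mathcal S(\nu_n)$ have a limit point in
$\mathcal S(\nu)$, so $\pi\in\mathcal T(\nu)$. Thus the graph is closed, and Lemma
\ref{KFG} gives $\pi\in\mathcal T(\pi)$. This is the required IPM.
\end{proof}

For part (ii), we build an autonomous equation which repeatedly imitates a
control with large moments. Additional coordinates serve as a clock and as a
memory of the noise.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
We know that $\rho(\lambda^{\vv/2})>1$. After renaming $\lambda^{\vv/2}$ as
$\lambda$, it suffices to assume $\rho(\lambda)>1$ and to find, for each
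$\delta\in(0,1)$, a counterexample with the constants
$(\lambda_1,\lambda_2,\lambda_3+2\delta,\lambda_4,\lambda_5+2\delta)$.

\emph{Step 1: a cut-off.} Choose $X^*\in\X(\lambda)$, with control
$w^*=(u^*,v^*)$, and $P>T>0$ such that
\[
J:=\int_0^T\E\|X^*_t\|_\8^p\,\dd t>P .
\]
Switch $X^*$ off when $|X^*|+|w^*|$ first exceeds $R$. By Fatou's lemma the
inequality $J>P$ survives for large $R$. So we may assume $|X^*|\le R$ and
$|w^*|\le R$. For a vector $x$, a number $s\ge0$ and $w=(u,v)\in B_R$, define
\begin{align*}
e(x,s,w)={}&\big(2\<x,u\>-\lambda_2(s\wedge R)^2-\lambda_3\big)^+\\
&+\big(\|v\|_\HS^2-\lambda_4(s\wedge R)^2-\lambda_5\big)^++(|x|-R)^+,
\end{align*}
and $\Theta=(1-e/\delta)^+$. The function $\Theta$ is Lipschitz, is
non-decreasing in $s$, and vanishes for $|x|\ge R+1$. Furthermore,
\begin{gather}
2\<x,\Theta u\>\le\lambda_2s^2+\lambda_3+\delta,\qquad
\|\Theta v\|_\HS^2\le\lambda_4s^2+\lambda_5+\delta,\label{cut}\\
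\Theta(X^*(t),\|X^*_t\|_\8,w^*(t))=1.\label{one}
\end{gather}

\emph{Step 2: an autonomous system.} Let $\eta\in(0,1)$, to be fixed in Step 3,
and take $n,g$ from Lemma \ref{filter} for $w^*$. Extend $g$ by zero to
$t\in[0,P)$. Let $\psi\ge0$ be Lipschitz and compactly supported in $(T,P)$, with
$\exp(-2\int\psi)\le\eta$. Let $\omega=2\pi/P$. For
$\zeta=r\e^{\ii\omega t}\in\mathbb C=\R^2$, with $r\ge0$ and $t\in[0,P)$, set
\[
G(\zeta,z)=(1-2|r-1|)^+g(t,z),\qquad \Psi(\zeta)=(1-2|r-1|)^+\psi(t).
\]
Both maps are Lipschitz and compactly supported. With a planar Brownian motion
$B$ independent of $W$, consider
\begin{equation}\label{system}
\begin{split}
\dd\zeta&=\Big(\ii\omega+\frac{\lambda_1}2\big((2-|\zeta|)^+-1\big)\Big)\zeta\,\dd t
+\Big(\frac12-|\zeta|\Big)^+\dd B,\\
\dd Z_j&=-(\lambda_1+j)Z_j\,\dd t+\dd W,\qquad 1\le j\le n,\\
\dd X&=\Big(-\frac{\lambda_1}2X-\Psi(\zeta)(R+2-|X|)^+X+\Theta u\Big)\dd t
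+\Theta v\,\dd W .
\end{split}
\end{equation}
Here $w=(u,v)=G(\zeta(t),Z(t))$ and $\Theta=\Theta(X(t),\|X_t\|_\8,w)$.

\emph{Step 3: if $\eta$ is small, every weak solution of \eqref{system} whose
segment law is constant in time satisfies $\E\|X_0\|_\8^p>1$.}

The generator of $\zeta$, applied to $r^2\e^{-r^2}$ with $r=|\zeta|$, gives
\[
\e^{-r^2}\Big\{\lambda_1\big((2-r)^+-1\big)r^2(1-r^2)
+2\big((\tfrac12-r)^+\big)^2(1-3r^2+r^4)\Big\}.
\]
This function is bounded, vanishes at $r=1$ and is positive elsewhere. Its mean
must be zero, so $|\zeta|\equiv1$ and $\zeta(t)=\e^{\ii\omega t}\zeta(0)$. Hence
$\zeta=1$ at the times $t_l=t_0+lP$, where $t_0\in[0,P)$ is a function of
$\zeta(0)$.

While $|X|>R+1$ we have $\Theta=0$, so
$|X(t)|\le(R+1)\vee\e^{-\lambda_1t/2}|X(0)|$. Since the law of $X(t)$ is constant,
$|X|\le R+1$. On $[t_{l-1}+T,t_l]$ we have $w=0$, and therefore
$\frac{\dd}{\dd t}|X|^2\le-2\Psi(\zeta)|X|^2$. It follows that
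\begin{equation}\label{reset}
|X(t_l)|^2\le(R+1)^2\eta,\qquad l\ge1 .
\end{equation}

Extend $W$ to negative times by an independent Brownian motion. Since $t_0$ is
independent of $W$, the process $W(t_l+\cdot)-W(t_l)$ is a two-sided Brownian
motion. Let $(X^l,w^l)$ be the copy of $(X^*,w^*)$ built from it. We have
$Z(t)-\bar Z^n(t)\to0$ almost surely, and $w(t_l+t)=g(t,Z(t_l+t))$ for
$t\in[0,T]$. Bounded convergence and the choice of $g$ give
\begin{equation}\label{close}
\limsup_{l\to\8}\E\int_0^T|w(t_l+t)-w^l(t)|^2\,\dd t\le\eta .
\end{equation}
Put $\Delta_l(t)=\sup_{0\le r\le t}|X(t_l+r)-X^l(r)|$. Because $X^l$ vanishes at
negative times,
\begin{equation}\label{below}
\|X_{t_l+t}\|_\8\ge\|X^l_t\|_\8-\Delta_l(t).
\end{equation}
Now use \eqref{one}, \eqref{below}, and the monotonicity and Lipschitz continuity
of $\Theta$. For $t\le T$ they yield
\[
|(\Theta w)(t_l+t)-w^l(t)|\le C\big(\Delta_l(t)+|w(t_l+t)-w^l(t)|\big).
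\]
Here and in the next estimate, $C$ depends only on $\lambda,R,\delta,T$. Since
$\Psi(\zeta)=0$ on $[t_l,t_l+T]$, the Doob and Gronwall inequalities, together
with \eqref{reset} and \eqref{close}, give
$\limsup_l\E\Delta_l(T)^2\le C\eta$. By \eqref{below},
\[
\liminf_{l\to\8}\E\int_{t_l}^{t_{l+1}}\|X_t\|_\8^p\,\dd t
\ge J-pR^{p-1}T\sqrt{C\eta}.
\]
Fix $\eta$ so that the right side exceeds $P$. The sum of the expectations on the
left over $1\le l\le N$ is at most $(N+2)P\,\E\|X_0\|_\8^p$. Letting $N\to\8$
proves the claim.

\emph{Step 4: dependence on the law.} For $\kappa>0$, let $b_0,\sigma_0$ be the
coefficients of the functional SDE for $(X,\kappa\zeta,\kappa Z)$. By \eqref{cut},
for small $\kappa$,
\begin{align*}
2\<\xi(0),b_0(\xi)\>&\le-\lambda_1|\xi(0)|^2+\lambda_2\|\xi\|_\8^2+\lambda_3+2\delta,\\
\|\sigma_0(\xi)\|_\HS^2&\le\lambda_4\|\xi\|_\8^2+\lambda_5+2\delta .
\end{align*}
With $s(\mu)=1\vee\W_p(\mu,\delta_{\bf0})$, define
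\[
b(\xi,\mu)=s(\mu)\,b_0\big(\xi/s(\mu)\big),\qquad
\sigma(\xi,\mu)=s(\mu)\,\sigma_0\big(\xi/s(\mu)\big).
\]
As $s(\mu)^2\le1+\W_p(\mu,\delta_{\bf0})^2$, hypothesis $({\bf H_3})$ holds with
the desired constants.

We check that $b,\sigma$ are Lipschitz. Let $\Pi$ truncate each scalar coordinate
of a path to $[-L,L]$. For large $L$, each of $b_0,\sigma_0$ is the sum of a
linear function of $\xi(0)$ and a bounded Lipschitz map $\Phi$ with
$\Phi=\Phi\circ\Pi$. The linear part is unchanged by the scaling. For
$1\le s\le s'$ we have
\[
\|\Pi(\xi/s)-\Pi(\xi/s')\|_\8\le\sqrt d\,L\,(s'-s)/s'.
\]
Hence $(\xi,s)\mapsto s\Phi(\xi/s)$ is Lipschitz on $\C\times[1,\8)$. So is
$\mu\mapsto s(\mu)$, and therefore so are $b$ and $\sigma$.

Suppose that $\mu\in\Pm_p(\C)$ were an IPM. Dividing the corresponding solution by
$s(\mu)$ would give a solution of the equation with coefficients $b_0,\sigma_0$
whose segment law is constant and has $p$-th moment at most $1$. This contradicts
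Step 3.
\end{proof}

\section{Proof of Theorem \ref{size}}\label{sec4}

In this section $s=p/2$, $Y(t)=|X(t)|^2$ and $S(t)=\|X_t\|_\8^2$. For the upper
bound we dominate $S$ by a discounted running maximum, and use a Lyapunov function
whose derivative in that variable vanishes on the diagonal. Functions of this kind
are familiar from the Russian option of Shepp and Shiryaev \cite{SS}.

\begin{proof}[Proof of {\rm(i)}]
The right side of \eqref{explicit} is continuous in $a,c$. For the upper bound it
is thus enough to show that $\rho(\lambda)\le1$ when $c>0$ and $\lambda_1$ is at
least that right side. Put
\begin{gather*}
A=a+c,\qquad \tau=\vartheta/3,\qquad K=\e^{2\tau},\qquad
\gamma=\frac{\tau A}{1+Ar_0},\\
\ell=\max\Big\{s,\ \log\frac{5(1+Ar_0)}{\tau^2}\Big\},\qquad
j=\sqrt{\frac{A\ell}{2c}},\qquad k=\ell+j .
\end{gather*}
Then $K\le2$ and $j^2\ge\ell/2\ge1$, so that $k/j^2\le3$. Since
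$(\sqrt A+\sqrt{2c\ell})^2=2ck+Ak/j\ge A$ and $\e^{3\tau}\ge K+\tau$, the
assumption on $\lambda_1$ gives
\begin{equation}\label{l1}
\lambda_1\ge\gamma+2Kck+KAk/j .
\end{equation}

For $X\in\X(\lambda)$ define
\[
N(t)=K^{-1}\vee\sup_{0\le r\le t}\e^{-\gamma(t-r)}Y(r),\qquad U=Y/N\in[0,1].
\]
Then $S\le\e^\tau N$ and $1\le KN$. Hence $2\<X,u\>\le aKN$ and
$\|v\|_\HS^2\le cKN$. The process $N$ is continuous, and
\[
\dd N=-\gamma N1_{\{N>1/K\}}\,\dd t+\dd L,
\]
where $L$ is non-decreasing and grows only on $\{U=1\}$. Set
\[
h(y)=1+\frac s{k-s}\,\e^{k(y-1)},\qquad V=N^sh(Y/N).
\]
The derivative of $V$ in $N$ is $N^{s-1}(sh(U)-Uh'(U))$, which vanishes at $U=1$.
So $\dd L$ does not contribute to $\dd V$. By It\^o's formula, $h\ge1$, $h''=kh'$
and \eqref{l1}, the drift of $V$ is at most
\begin{align*}
&N^s\Big\{-s\gamma1_{\{N>1/K\}}+h'(U)\big(KA-(\lambda_1-\gamma-2Kck)U\big)\Big\}\\
&\qquad\le N^s\Big\{-s\gamma1_{\{N>1/K\}}+\frac{KA}j\,h'(U)(j-kU)\Big\}.
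\end{align*}
Using $y\e^{-y}\le1/\e$, $k-s\ge j$, $\tau\le1/3$ and $s\ge1/2$, we obtain
\[
\frac{KA}j\,h'(U)(j-kU)\le sKA\,\frac k{j^2}\,\e^{-\ell-1}
\le s\gamma\,\frac{6\tau}{5\e}\le s\gamma(1-\e^{-\tau/2})
\le s\gamma(1-\e^{-s\tau}).
\]
The drift of $V$ is therefore at most $s\gamma(K^{-s}-\e^{-s\tau}N^s)$. Since
$V(t)\ge V(0)$, localisation gives
$\frac1T\int_0^T\E N^s\,\dd t\le\e^{s\tau}K^{-s}=\e^{-s\tau}$. As
$S\le\e^\tau N$, we conclude that $\rho(\lambda)\le1$.

For the lower bound, let $0<\lambda_1\le a+c$ and $\vv\in(0,\lambda_1)$. Consider
the planar process $X(t)=\theta(t)\e^{\ii\sqrt cW(t)}$ with
$\theta(t)=(\delta t^+)\wedge(1+\delta)$. Here $\|X_t\|_\8=\theta(t)$,
$\|v\|_\HS^2=c\theta^2$, and
\[
2\<X,u\>=2\theta\theta'+(\lambda_1-c)\theta^2\le2\delta(1+\delta)+a\theta^2 .
\]
For small $\delta$ this gives $X\in\X(\lambda^\vv)$. Hence
$\rho(\lambda^\vv)\ge(1+\delta)^p>1$, and so $\lambda_1\le\Lambda$.
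\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Letting $r_0\to\8$ and then $\vartheta\to0$ in \eqref{explicit} gives
$\limsup\Lambda/\log r_0\le2c$. For the converse let $c>0$, fix $L>1$, and put
\[
\lambda_1=2cL^{-3}\log r_0,\qquad \gamma=r_0^{-1}\log L .
\]
Let $O$ solve $\dd O=-(\lambda_1/2+\gamma)O\,\dd t+\sqrt c\,\dd W$ on the line,
with $O_0={\bf0}$. Given the past up to time $t$, the variable $O(t+1)$ is
Gaussian with variance $(1+o(1))L^3/(2\log r_0)$. Whatever its mean, its modulus
exceeds $L$ with conditional probability at least $r_0^{-1/L+o(1)}$. Consequently
the conditional probability that $|O|\le L$ throughout $[t,t+r_0/2]$ is at most a
number $\delta=\delta(r_0)$ which tends to $0$. For
$\tau=\inf\{t\ge r_0:\|O_t\|_\8\le L\}$ it follows that
\[
\PP(\tau>nr_0)\ge(1-\delta)^{2n},\qquad n\ge1 .
\]

Given $\vv\in(0,\lambda_1)$, set
\[
\theta(t)=1\wedge\big(\sqrt{\lambda_5/c}\ \e^{\gamma(t-r_0)}\big)\ \text{ if }\lambda_5>0,
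\qquad
\theta(t)=\sqrt{\vv/c}\ \e^{\gamma(t-r_0)}\ \text{ if }\lambda_5=0 .
\]
Let $X=\theta O$, switched off at $\tau$. Then $Xu\le0$, and $v^2=c\theta^2$
before $\tau$. On $[0,r_0]$ we have $v^2\le\lambda_5+\vv$. On $[r_0,\tau)$ we have
$\|X_t\|_\8\ge L\theta(t-r_0)\ge\theta(t)$, and so
$v^2\le\lambda_4\|X_t\|_\8^2+\lambda_5$. Thus $X\in\X(\lambda^\vv)$.

If $\lambda_5>0$, then $\|X_t\|_\8\ge L$ on $[n_0r_0,\tau)$ for some $n_0$
independent of $r_0$ and $\vv$. Hence
\[
\rho(\lambda^\vv)\ge L^p(1-n_0/n)(1-\delta)^{2n}.
\]
This exceeds $1$ for a suitable fixed $n$ and all large $r_0$. If $\lambda_5=0$,
the interval $[(n-1)r_0,nr_0]$ alone gives
\[
\rho(\lambda^\vv)\ge n^{-1}(\vv/c)^{p/2}L^{p(n-2)}(1-\delta)^{2n},\qquad n\ge2 .
\]
This is unbounded in $n$ once $L^p(1-\delta)^2>1$. In both cases, for large $r_0$
we have $\rho(\lambda^\vv)>1$ for all $\vv$, that is,
$\Lambda\ge2cL^{-3}\log r_0$. Now let $L\downarrow1$.
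\end{proof}

Below we use the following consequence of the ergodic theorem and Fatou's lemma.
If $\X(\lambda)$ contains a positive recurrent, non-degenerate scalar diffusion,
then $\rho(\lambda)$ is at least the $p$-th moment of its invariant law.

\begin{proof}[Proof of {\rm(iii)}]
By (i) we may assume $c>0$. The upper bound on $\Lambda$ follows from
\eqref{explicit} with $\vartheta=1$, because
$c\log(1+(a+c)r_0)\le c\log(1+cr_0)+a$.

For the lower bound, take $u=0$ and $v=\sqrt{\lambda_4X^2+\vv}$, as in the example
of \cite{BSY}. If $\lambda_4>0$, the invariant density is proportional to
$(\lambda_4x^2+\vv)^{-1-\lambda_1/(2\lambda_4)}$. Its $p$-th moment is infinite
when $\lambda_1\le(p-1)\lambda_4$, so $\Lambda\ge(p-1)\lambda_4$. The choice
$u=0$, $v=\sqrt{\lambda_5}$ has a Gaussian invariant law of variance
$\lambda_5/\lambda_1$, and gives $\Lambda\ge C^{-1}p\lambda_5$. Together with
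$\Lambda\ge a+c$, this bounds $a+cp$ by a universal multiple of $\Lambda$.

Finally, one of $\lambda_4,\lambda_5$ is at least $c/2$. Monotonicity and a linear
change of time give
\[
\Lambda\ge c\min\big\{\Lambda(0,0,\tfrac12,0;1,cr_0),\
\Lambda(0,0,0,\tfrac12;1,cr_0)\big\}.
\]
By (i) and (ii), the minimum is at least $C^{-1}\log(1+cr_0)$.
\end{proof}

The last part rests on a comparison in the increasing convex order, in the spirit
of Hajek \cite{Haj}.

\begin{proof}[Proof of {\rm(iv)}]
Let $p\ge2$, $\lambda_4,\lambda_5>0$ and $\lambda_1>\lambda_2+(p-1)\lambda_4$. The
last condition means $\beta>s$. Put
\[
D(y)=2y(\lambda_4y+\lambda_5),\qquad \kappa=\lambda_1-\lambda_2-\lambda_4>0,\qquad
B(y)=\lambda_3+\lambda_5-\kappa y,
\]
and $\mathcal Gf=Df''+Bf'$. Let $\varphi$ be the probability density on $(0,\8)$
proportional to $y^{\alpha-1}(\lambda_4y+\lambda_5)^{-\alpha-\beta}$. Then
$(D\varphi)'=B\varphi$ and $\int y^s\varphi\,\dd y=F(\lambda)$. The function $F$
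is continuous in $\lambda$, and decreases strictly from $\8$ to $0$ in
$\lambda_1$. To obtain $\Lambda\to\Lambda_0$, it therefore suffices to prove
\begin{equation}\label{goal}
\rho(\lambda)\ge F(\lambda)\ \text{ for all }r_0,\qquad
\limsup_{r_0\to0}\rho(\lambda)\le F(\lambda).
\end{equation}

For the first inequality, take the scalar diffusion in $\X(\lambda)$ with
\[
u=\frac{\lambda_2X}2+\frac{\lambda_3X}{2(X^2\vee\eta)},\qquad
v=\sqrt{\lambda_4X^2+\lambda_5}.
\]
Up to normalisation, its invariant density equals
$|x|^{2\alpha-1}(\lambda_4x^2+\lambda_5)^{-\alpha-\beta}$ for $x^2\ge\eta$, and is
bounded on $\{x^2\le\eta\}$ uniformly in $\eta\le1$. Its $p$-th moment thus tends
to $F(\lambda)$ as $\eta\to0$.

For the second inequality let $r_0\le1$, $X\in\X(\lambda)$ and $T>0$. Write
$[\,\cdot\,]_n$ for the $L^n$ norm under $T^{-1}\dd t\otimes\PP$ on
$[0,T]\times\Omega$. The norms below are finite by Lemma \ref{finite}, and the
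constants do not depend on $X,T,r_0$. Choose a real $n>s$ with
$\lambda_1>\lambda_2+(2n-1)\lambda_4$. It\^o's formula for $|X|^{2n}$ and
H\"older's inequality give
\begin{equation}\label{Yn}
\lambda_1[Y]_n\le\big(\lambda_2+(2n-1)\lambda_4\big)[S]_n+C .
\end{equation}
Next integrate \eqref{ito} from $(t-r_0)^+$. On $[t-r_0,t]$ we have
$S\le S(t)+S(t-r_0)$, where $Y$ and $S$ vanish at negative times. The BDG and
Minkowski inequalities then yield
\begin{equation}\label{Sn}
[S]_i\le[Y]_i+C\sqrt{r_0}\,(1+[S]_i),\qquad i\in\{1,n\}.
\end{equation}
By \eqref{Yn} and \eqref{Sn}, for small $r_0$ we have $[S]_n\le C$ and
$[S-Y]_1=[S]_1-[Y]_1\le C\sqrt{r_0}$. By interpolation, $[S-Y]_s\to0$ uniformly as
$r_0\to0$.

Choose a sequence $r_0\to0$, with processes $X$ and horizons $T$, along which
$[S]_s^s$ tends to the upper limit in \eqref{goal} and the law of $Y$ under
$T^{-1}\dd t\otimes\PP$ converges weakly to some $\nu$. That upper limit then
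equals $\nu(y^s)$. Let $f(y)=y$, or $f(y)=\int(y-z)^+\phi(z)\,\dd z$ with
$0\le\phi\in C_c^\8(0,\8)$. Since $f$ is convex and non-decreasing, the drift of
$f(Y)$ is at most $\mathcal Gf(Y)+C_f(S-Y)$. As $f(Y(T))\ge f(Y(0))$, we obtain
$\nu(\mathcal Gf)\ge0$ in the limit. Also
$\int\mathcal Gf\,\varphi\,\dd y=\int(D\varphi f')'\,\dd y=0$. Thus
$\mu=\nu-\varphi\,\dd y$ satisfies $\mu(\mathcal Gf)\ge0$.

Put $H(z)=\int(y-z)^+\mu(\dd y)$. Then $H$ is locally Lipschitz, $H(\8)=0$, and
$H''=\mu$ on $(0,\8)$. The choice $f(y)=y$ gives $H(0)\le0$. For almost every $z$
we have $\int_{(z,\8)}B\,\dd\mu=-B(z)H'(z)-\kappa H(z)$. Hence the other choices
of $f$ give, in the sense of distributions on $(0,\8)$,
\[
D^2\varphi\,\Big(\frac{H'}{D\varphi}\Big)'=DH''-BH'\ge\kappa H .
\]
On a connected component of $\{H>0\}$ the function $H'/(D\varphi)$ would be
non-decreasing, so $H'$ could not pass from positive to negative values. This is
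impossible, because $H$ vanishes at both ends of the component. So $H\le0$. Now
$\mu(y^s)$ equals $H(0)$ if $s=1$, and $s(s-1)\int_0^\8z^{s-2}H(z)\,\dd z$ if
$s>1$. Therefore $\nu(y^s)\le F(\lambda)$, which proves \eqref{goal}.

For $p=2$ we have
$F(\lambda)=(\lambda_3+\lambda_5)/(\lambda_1-\lambda_2-\lambda_4)$, so
$\Lambda_0=a+c$. The assertion for $p\le2$ and arbitrary
$\lambda_4,\lambda_5\ge0$ follows from this, the monotonicity of $\Lambda$ in
$p,\lambda_4,\lambda_5$, and the bound $\Lambda\ge a+c$.
\end{proof}

\end{document}
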